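# Lifts and transfers of local 𝔸¹-degrees at arbitrary closed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:\mathbb A^n_k\to\mathbb A^n_k$ have an isolated zero $p$ with residue field $L$. We construct a polynomial map over $L$, with a rational isolated zero, whose local $\mathbb A^1$-degree transfers to that of $f$. There is no hypothesis on $k$, $n$ or $L/k$. This was known for $L/k$ separable and for $n=1$; the general case answers a question of Brazelton and McKean. We also compute the exact error in the trace formula at inseparable points, prove a version over base rings, and compute the unstable local degree at every closed point of the line.

## 1. Introduction

Throughout, $k$ is an arbitrary field and $p$ is an isolated zero of $f=(f_1,\dots,f_n):\mathbb A^n_k\to\mathbb A^n_k$. We write $L=k(p)$, and $\ell$ for the length of $\mathcal O_p/(f)$. The canonical $L$-point above $p$ is $\tilde p=(a_1,\dots,a_n)$. The local $\mathbb A^1$-degree is $\deg_pf\in GW(k)$. Put $h=\langle1\rangle+\langle-1\rangle$ and $d_\epsilon=\sum_{i=0}^{d-1}\langle(-1)^i\rangle$.

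### Previous results

* Kass and Wickelgren [KW] computed $\deg_pf$ when $p$ is rational or $f$ is étale at $p$.
* Brazelton, Burklund, McKean, Montoro and Opie [BBMMO] proved $\deg_pf=\operatorname{Tr}_{L/k}\deg_{\tilde p}f_L$ when **$L/k$ is separable**.
* Brazelton and McKean [BM] observed that this formula has the wrong rank at inseparable points. For **$n=1$** they replaced $f_L$ by a different lift whose degree transfers to $\deg_pf$. They asked whether such lifts exist in general, already for the homotopy class of $f$ before transfer [BM, §3.4].
* Bachmann and Wickelgren [BW], and Brazelton, McKean and Pauli [BMP], identified $\deg_pf$ with the Scheja–Storch form at every closed point when **$\operatorname{char}k\ne2$**. This is a computation over $k$ and does not give a lift.
* Igieobo, McKean, Sanchez, Taylor and Wickelgren [IMSTW] computed the finer unstable local degree for $n=1$ at **rational** points. They left non-rational points for future work.

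### New results

Let $L_i=k(a_1,\dots,a_i)$ and $d_i=[L_i:L_{i-1}]$. Choose $m_i\in k[x_1,\dots,x_i]$, monic of degree $d_i$ in $x_i$, such that $m_i(a_1,\dots,a_{i-1},x)$ is the minimal polynomial of $a_i$ over $L_{i-1}$. Then $L=k[x]/(m_1,\dots,m_n)$, with basis the monomials $\prod a_i^{j_i}$, $0\le j_i<d_i$. Let $s:L\to k$ be the coefficient of $\prod a_i^{d_i-1}$. Composing bilinear forms with $s$ gives the Scharlau transfer $s_*:GW(L)\to GW(k)$.

A **chart** at $p$ is a ring isomorphism
$$\theta:\widehat{\mathcal O}_p\to L[[t_1,\dots,t_n]]$$
inducing the identity on residue fields. *It need not be $k$-linear.* Put
$$c_\theta=\det\big(\partial\theta(m_i)/\partial t_j\big)(0)\in L^\times .$$
By Cohen's structure theorem there is a chart with $\theta(m_i)=t_i$, and then $c_\theta=1$. We call such a chart *normalized*. The **lift** $F\in L[t]^n$ of $f$ is obtained from $\theta(f)$ by deleting all terms of degree greater than $\ell$.

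**Theorem A.** *For every $k,n,p,f$ and every chart $\theta$, the following hold.*

1. *The origin is an isolated zero of $F$, the rings $L[[t]]/(F)$ and $\mathcal O_p/(f)$ are isomorphic, and*
$$\deg_pf=s_*\big(\langle c_\theta\rangle\deg_0F\big).$$
2. *The group of stable maps $\mathbb P^n_k/(\mathbb P^n_k- p)\to\mathbb P^n_k/\mathbb P^{n-1}_k$ is a free $GW(L)$-module on the class $[m]$ of $m=(m_1,\dots,m_n)$. In it,*
$$[f]=[m]\cdot\langle c_\theta\rangle\deg_0F .$$
*In particular, $\langle c_\theta\rangle\deg_0F$ does not depend on $\theta$.*
3. *The local degrees at $p$ of maps with a zero of length $\ell$ are exactly the classes $s_*\deg_0G$, where $G:\mathbb A^n_L\to\mathbb A^n_L$ has a zero of length $\ell$ at the origin.*

Part 2 answers the question of [BM]. The choice of $m$ trivializes the normal bundle of $p$. Another trivialization changes the coefficient by some $\langle u\rangle$, which is absorbed by multiplying $F_1$ by $u$.

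Next we determine what ordinary base change computes. Write $m_i(a_1,\dots,a_{i-1},x)=\psi_i(x^{q_i})$, with $\psi_i$ separable and $q_i$ a power of the characteristic exponent. Then $q=\prod q_i$ is the inseparable degree of $L/k$. Put
$$\omega=\prod_i\psi_i'(a_i^{q_i}),\qquad \operatorname{Tr}_{L/k}(\alpha)=s_*(\langle\omega\rangle\alpha).$$
This is the composite of Morel's cohomological transfers [Mo, Definition 4.26] along the tower $(L_i)$. For separable $L/k$ it is induced by the field trace.

**Theorem B.** *For every $k,n,p,f$,*
$$\operatorname{Tr}_{L/k}\deg_{\tilde p}f_L=q_\epsilon\cdot\deg_pf .$$
*If $q$ is odd, then*
$$\deg_pf=\operatorname{Tr}_{L/k}\deg_{\tilde p}f_L-\tfrac{q-1}{2}\,\ell\,[L:k]\,h .$$
*If $q$ is even, then $\deg_{\tilde p}f_L=\frac{q\ell}{2}h$.*

The case $q=1$ is the theorem of [BBMMO]. In odd characteristic their formula therefore holds in the Witt ring at every point. At inseparable points in characteristic 2, the class $\deg_{\tilde p}f_L$ records only $\ell$.

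Theorem A comes from a result over base rings. For a scheme $Z$, write $E(Z)=\operatorname{End}_{\mathcal{SH}(Z)}(\mathbf 1_Z)$.

**Theorem C.** *Let $S=\operatorname{Spec}A$ with $A$ a Noetherian G-ring, for example an excellent ring. Let $X=\operatorname{Spec}P$ be open in $\mathbb A^n_S$. Let $I\subset P$ be generated by a regular sequence $m=(m_1,\dots,m_n)$, with $B=P/I$ finite over $A$, and put $Z=\operatorname{Spec}B$. Suppose that the map $\widehat P\to B$ from the $I$-adic completion has a ring section, not necessarily $A$-linear.*

*Then the section gives an isomorphism $\theta:\widehat P\cong B[[t]]$ with $\theta(m)=t$. If $f\in P^n$ has zero set $Z$ and $F\in B[t]^n$ is a sufficiently long truncation of $\theta(f)$, then*
$$[f]=[m]\cdot\deg_0F,\qquad \deg_Zf=\tau_m(\deg_0F)\ \text{ in }E(S).$$

The classes $[f]$ and the transfer $\tau_m:E(Z)\to E(S)$ are defined in §2. A section exists whenever $B$ is formally smooth over some ring mapping to $A$, by lifting successively to each $P/I^r$. This covers every $Z$ that is étale over $S$. If $S$ is defined over a field, it also covers every $Z$ that is smooth over that field, however $Z\to S$ ramifies.

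For $n\ge2$ the stable degree determines the unstable one [Mo, Corollary 1.24]. For $n=1$ the unstable degree $\deg^u$ takes values in $GW^u(k)=GW(k)\times_{k^\times/k^{\times2}}k^\times$, and its first component is the stable degree.

**Theorem D.** *Let $f:\mathbb P^1_k\to\mathbb P^1_k$ be a pointed rational function with a zero $p$ of degree $r=[L:k]$. Write $f=um^\ell$ with $u$ a unit at $p$, and put $a=a_1$. Then*
$$\deg_p^uf=\Big(s_*\big(\langle u(a)\rangle\ell_\epsilon\big),\ (-1)^{\binom{r\ell}2}N_{L/k}(u(a))^{-\ell}\Big)=\tau^u(\deg^u_0F),$$
*where $F=u(a)t^\ell$ and $\tau^u(\alpha,\delta)=\big(s_*\alpha,\ (-1)^{\binom r2\operatorname{rank}\alpha}N_{L/k}\delta\big)$.*

*Moreover, let the numerator of $f$ be $\prod\pi_i^{\ell_i}$, with distinct monic irreducible $\pi_i$. If $(\beta_i,\delta_i)$ are the corresponding unstable local degrees, then*
$$\deg^uf=\Big(\sum_i\beta_i,\ \prod_i\delta_i\prod_{i<j}\operatorname{Res}(\pi_i,\pi_j)^{2\ell_i\ell_j}\Big).$$

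When all $\pi_i$ are linear, the last formula is the local-to-global theorem of [IMSTW].

**Method.** The class $[f]$ lies in a cohomotopy group with supports. That group depends only on the completed local ring and does not involve its $k$-algebra structure. The field $k$ enters only through the collapse map. We may therefore compute $[f]$ using any coefficient field, even one that does not contain $k$.

## 2. Local classes

All schemes are Noetherian. We use the following standard properties of $\mathcal{SH}$; see [Ho, §2 and Appendix C] and [CD].

* **Localization.** For a closed immersion $i$ with open complement $j$, the sequence $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is a cofibre sequence. The functor $i_*$ is fully faithful and commutes with base change. Its right adjoint $i^!$ commutes with smooth base change.
* **Homotopy invariance.** Pullback along $\mathbb A^1_X\to X$ is fully faithful.
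* **Continuity.** Let $Y=\lim Y_\lambda$ be a cofiltered limit of affine $X$-schemes, and let $C,D\in\mathcal{SH}(X)$ with $C$ compact. Then $\operatorname{Hom}(C_Y,D_Y)=\operatorname{colim}\operatorname{Hom}(C_{Y_\lambda},D_{Y_\lambda})$.
* **Morel's theorem.** For every field $K$ we have $E(K)=GW(K)$, with $\langle u\rangle$ the class of $t\mapsto ut$. See [Mo], and [BBMMO, §2.1] for imperfect fields.

Let $T^n=\Sigma^\infty\mathbb A^n/(\mathbb A^n-0)$. For a closed immersion $i:Z\to X$, put
$$C_Z=\Sigma^\infty X/(X-Z)\simeq i_*\mathbf 1_Z\in\mathcal{SH}(X),\qquad H_Z(X)=\operatorname{Hom}_{\mathcal{SH}(X)}(C_Z,T^n).$$
The object $C_Z$ is compact. Since $i_*$ is fully faithful, $i^*:\operatorname{End}(C_Z)\to E(Z)$ is a ring isomorphism. Precomposition therefore makes $H_Z(X)$ an $E(Z)$-module.

Let $f$ be an $n$-tuple of functions on $X$ with zero set $Z$; zero sets are always meant set-theoretically. Its graph maps $X-Z$ into $\mathbb A^n_X-0$, and so defines a class $[f]\in H_Z(X)$.

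Suppose that $\varphi:X'\to X$ restricts to a morphism $Z'\to Z$, and that $\varphi^{-1}(Z)=Z'$ as sets. Then $\varphi^*C_Z=C_{Z'}$, and the definitions give
$$\varphi^*[f]=[f\circ\varphi],\qquad \varphi^*(\xi\cdot\alpha)=\varphi^*\xi\cdot\alpha|_{Z'}\quad(\xi\in H_Z(X),\ \alpha\in E(Z)).\tag{2.1}$$

**Lemma 2.1.** *Let $\varphi:X'\to X$ be smooth, or a regular morphism of affine schemes. If $Z\times_XX'\to Z$ is an isomorphism, then $\varphi^*:H_Z(X)\to H_Z(X')$ is an isomorphism.*

*Proof.* Put $D=i^!T^n$. For an $X$-scheme $Y$, write $Z_Y=Z\times_XY$. Pulling back the counit $i_*D\to T^n$ gives a map, natural in $Y$,
$$\kappa_Y:\operatorname{Hom}_{\mathcal{SH}(Z_Y)}(\mathbf 1,D_{Z_Y})\to H_{Z_Y}(Y).$$
It is bijective for $Y$ smooth over $X$, because $i^!$ commutes with smooth base change.

By Popescu's theorem [St, 07GC], a regular map of Noetherian rings is a filtered colimit of smooth maps. Continuity applies to both sides of $\kappa$. So $\kappa_{X'}$ is bijective under either hypothesis. Finally, pullback identifies the sources of $\kappa_X$ and $\kappa_{X'}$, because $Z_{X'}\cong Z$. ∎

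This use of Popescu's theorem is the usual route to purity in equal characteristic; compare [DJK, §4.3]. By the lemma, $[f]$ is defined as soon as $f$ has zero set $Z$ on some open neighbourhood of $Z$.

**Lemma 2.2.** *(a) If $G$ has zero set $Z\times\mathbb A^1$ on an open neighbourhood of it in $X\times\mathbb A^1$, then $[G|_0]=[G|_1]$.*

*(b) If $f$ has zero set $Z$, and $M$ is a matrix of functions defined near $Z$ with $M|_Z=1$, then $[Mf]=[f]$.*

*Proof.* (a) Pullback $H_Z(X)\to H_{Z\times\mathbb A^1}(X\times\mathbb A^1)$ is bijective. Restriction to $0$ and restriction to $1$ are both inverse to it.

(b) Apply (a) to $(1+y(M-1))f$ on the open set where $\det(1+y(M-1))$ is invertible. This set contains $Z\times\mathbb A^1$. ∎

Now let $X$ be open in $\mathbb A^n_S$ and let $Z$ be finite over $S$. By adjunction, $H_Z(X)=\operatorname{Hom}_{\mathcal{SH}(S)}(X/(X-Z),T^n)$, and $[f]$ becomes the map of quotients induced by $f$. The collapse map
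$$c:T^n\simeq\mathbb P^n/\mathbb P^{n-1}\to\mathbb P^n/(\mathbb P^n-Z)\simeq X/(X-Z)$$
gives $c^*:H_Z(X)\to E(S)$. This map is $E(S)$-linear, because an element of $E(S)$ acts on both groups by smash product. Define
$$\deg_Zf=c^*[f],\qquad \tau_m(\alpha)=c^*([m]\cdot\alpha)\quad(\alpha\in E(Z)).$$
The first is the usual local degree [KW, BW]. It commutes with base change in $S$ and is additive over disjoint unions of zero sets.

For the zero section of $\mathbb A^n_B$, the map $c$ is the standard equivalence and $c^*[t]=1$. Hence
$$c^*:H_0(\mathbb A^n_B)\xrightarrow{\ \sim\ }E(B)\ \text{ is an $E(B)$-linear isomorphism sending $[F]$ to $\deg_0F$.}\tag{2.2}$$

## 3. The lifting theorem

Let $A,P,I,B,X,Z$ be as in Theorem C. In this setting, a *chart* is any ring isomorphism $\theta:\widehat P\to B[[t_1,\dots,t_n]]$ compatible with the projections to $B$. It carries $I\widehat P$ onto $(t)$.

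**Proposition 3.1.** *A chart $\theta$ determines an $E(Z)$-linear isomorphism $\Phi_\theta:H_Z(X)\to E(Z)$ with the following property. Let $f\in P^n$ have zero set $Z$, and choose $N\geq1$ with $I^N\subset(f)$. Let $F\in B[t]^n$ satisfy $F\equiv\theta(f)\bmod (t)^{N+1}$. Then:*

* *$(F)=(\theta f)$ in $B[[t]]$;*
* *near the zero section of $\mathbb A^n_B$, the zero set of $F$ is the zero section;*
* *$\Phi_\theta[f]=\deg_0F$.*

*Proof.* Let $Y=\operatorname{Spec}B[[t]]$. Consider the morphisms
$$X\longleftarrow Y\longrightarrow\mathbb A^n_B$$
given by $\theta$ and by the inclusion $B[t]\subset B[[t]]$. Finite type algebras over a G-ring are G-rings, and the map from a G-ring to its completion along any ideal is regular [St, 07PV, 0AH2]. So both morphisms are regular.

The scheme-theoretic preimages of $Z$ and of the zero section are both $V(t)=\operatorname{Spec}B$. Both morphisms induce the identity on this scheme. Lemma 2.1, (2.1) and (2.2) thus give $E(Z)$-linear isomorphisms
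$$H_Z(X)\xrightarrow{\sim}H_Z(Y)\xleftarrow{\sim}H_0(\mathbb A^n_B)\xrightarrow{\sim}E(Z).$$
Let $\Phi_\theta$ be their composite.

The entries of $F-\theta f$ lie in $(t)^{N+1}\subset(t)\cdot(\theta f)$. Hence $F=M\,\theta(f)$ for a matrix $M\equiv1\bmod(t)$. Such a matrix is invertible over $B[[t]]$, so $(F)=(\theta f)\supset(t)^N$.

It follows that $(t)^N\subset(F)+(t)^{N+1}$ in $B[t]$. By Nakayama's lemma, some $w\in1+(t)$ satisfies $w\cdot(t)^N\subset(F)$. The entries of $F(0)=f\bmod I$ are nilpotent. So on the open set where $w$ is invertible, the zero set of $F$ is the zero section.

The images of $[f]$ and $[F]$ in $H_Z(Y)$ are $[\theta f]$ and $[M\theta f]$. These agree by Lemma 2.2(b). Therefore $\Phi_\theta[f]=\deg_0F$. ∎

**Proof of Theorem C.** The section, together with $t_i\mapsto m_i$, defines a homomorphism $B[[t]]\to\widehat P$. It is an isomorphism on associated graded rings, since $m$ is a regular sequence. By completeness it is an isomorphism. Let $\theta$ be its inverse.

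Proposition 3.1 gives $\Phi_\theta[m]=\deg_0t=1$ and $\Phi_\theta[f]=\deg_0F$. So $[m]$ is a basis of $H_Z(X)$, and $[f]=[m]\cdot\deg_0F$. Now apply $c^*$. ∎

*Remark.* The hypothesis that a section exists cannot simply be dropped. Take $A=k$, $m=x^2$ and $f=x$. By (2.1), an equation $[f]=[m]\cdot\alpha$ would restrict to $1=h\cdot\alpha|_0$ in $GW(k)$. This is impossible, since $h$ has rank 2.

## 4. Identifying the transfer

We now show that $\tau_m=s_*$ over a field. We deduce this from the equality of the local degree and the Scheja–Storch form. We prove that equality in full, because the results quoted in §1 do not cover inseparable points in characteristic 2. For the related algebraic description of Milnor–Witt transfers, see [Dé].

### The Scheja–Storch form

Let $A$ be Noetherian and $g\in A[x]^n$. Let $Q$ be a direct factor of the ring $A[x]/(g)$ that is finite projective over $A$. Put
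$$\Delta_{ij}=\frac{g_i(Y_1,\dots,Y_{j-1},X_j,\dots,X_n)-g_i(Y_1,\dots,Y_j,X_{j+1},\dots,X_n)}{X_j-Y_j}.$$
Let $\Delta_g\in Q\otimes_AQ$ be the image of $\det(\Delta_{ij})$, where $X=x\otimes1$ and $Y=1\otimes x$. We use three classical facts [SS, (1.2), §3, (4.2)].

* **(S1)** There is a unique $A$-linear map $\eta_g:Q\to A$ with $(\eta_g\otimes1)\Delta_g=1$. The form $\beta_g(b,b')=\eta_g(bb')$ is nondegenerate. It is compatible with base change and with passage to direct factors.
* **(S2)** $\operatorname{tr}_{Q/A}(b)=\eta_g(\operatorname{Jac}(g)\,b)$, where $\operatorname{Jac}$ is the Jacobian determinant.
* **(S3)** If $A=k$, $Q=\mathcal O_p/(f)$ and $g=Mf$ with $M\in GL_n(\mathcal O_p)$, then $\eta_g(\det(M)\,b)=\eta_f(b)$.

We also use the étale case of the local degree [KW, Proposition 15]. If $g$ is étale at a zero $w$, over any field $K$, then
$$\deg_wg=(\operatorname{tr}_{K(w)/K})_*\langle\operatorname{Jac}(g)(w)\rangle.\tag{4.1}$$

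The next lemma is the standard specialization argument by residues.

**Lemma 4.1.** *Let $y:V\to\mathbb A^1_k$ be étale, with $V$ connected and affine and $y^{-1}(0)$ a single $k$-point $v$. If $\gamma\in E(V)$ vanishes at the generic point, then $\gamma|_v=0$.*

*Proof.* By continuity, $\gamma$ vanishes on a dense open subset. After shrinking $V$ around $v$, we may assume $j^*\gamma=0$, where $j:V-v\to V$ is the inclusion.

Use §2 with $n=1$. By Lemma 2.1 and (2.2), $H_v(V)$ is free over $E(k)$ on $[y]$. The graph of $y$ gives a morphism in $\mathcal{SH}(V)$ from the first of the following triangles to the second:
$$j_\sharp\mathbf 1\to\mathbf 1\to C_v\xrightarrow{\partial}\Sigma j_\sharp\mathbf 1,\qquad \mathbb G_{m+}\to\mathbb A^1_+\to T\xrightarrow{\partial'}\Sigma\mathbb G_{m+}.$$
The point $1\in\mathbb G_m$ splits $\mathbb G_{m+}\to\mathbb A^1_+\simeq\mathbf 1$. So $\partial'$ is a split monomorphism, and $[y]=\rho\circ\partial$ for some $\rho:\Sigma j_\sharp\mathbf 1\to T$.

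Smashing with $\gamma$ is a natural endomorphism of the identity functor. On $C_v$ it is the endomorphism corresponding to $\gamma|_v$. On $j_\sharp\mathbf 1$ it is $j_\sharp j^*\gamma=0$, by the projection formula. Hence
$$[y]\cdot\gamma|_v=\rho\circ\partial\circ(1\wedge\gamma)=\rho\circ(1\wedge\gamma)\circ\partial=0,$$
and so $\gamma|_v=0$. ∎

**Proposition 4.2.** *Over every field and at every isolated zero, $\deg_pf$ is the class of $\beta_f$ on $Q=\mathcal O_p/(f)$.*

*Proof.* Following the strategy of [KW], we add terms of high degree and then deform to the étale case. Compare also the "re-topping" argument of [Or].

*Step 1: fixing the leading terms.* Let $\mu_i$ be the minimal polynomial of $a_i$ over $k$. Choose $N\ge2\ell$ greater than every $\deg f_j$, and put $g_i=f_i+\mu_i(x_i)^N$.

In $\mathcal O_p$ we have $\mu_i(x_i)^N\in(f)^2$. So $g=Mf$ with $M\equiv1\bmod(f)$. By Lemma 2.2(b) and (S3), $f$ and $g$ have the same degree and the same form at $p$. Moreover $g_i$ is $x_i^{D_i}$ plus terms of lower total degree, where $D_i=N\deg\mu_i$.

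*Step 2: deforming.* Choose monic separable polynomials $\sigma_i\in k[x_i]$ of degree $D_i$. For example, take $x_i^{D_i}-1$ if $D_i\ne0$ in $k$, and $x_i^{D_i}-x_i$ otherwise. Put
$$G_i=(1-y)g_i+y\sigma_i .$$
As a polynomial in $x$, $G_i$ has leading form $x_i^{D_i}$. Hence $k[y][x]/(G)$ is free over $k[y]$ on the monomials $x^j$ with $j_i<D_i$. It is étale at $y=1$, and so generically étale.

A finite algebra over a henselian local ring is a product of local rings. The factor $Q$ of the fibre at $y=0$ therefore splits off over an étale neighbourhood. We obtain $V=\operatorname{Spec}A$ and $v$ as in Lemma 4.1, and a direct factor $\mathcal Q$ of $A[x]/(G)$ whose fibre at $v$ is $Q$.

Let $\beta$ be the form $\beta_G$ on $\mathcal Q$, and put $\delta=\deg_{\operatorname{Spec}\mathcal Q}G\in E(V)$. Then $\delta|_v=\deg_pf$ and $\beta|_v=\beta_f$. Over $K=k(V)$ the algebra $\mathcal Q_K$ is étale, so (4.1) and (S2) give
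$$\delta|_K=\operatorname{tr}_*\langle\operatorname{Jac}G\rangle=\operatorname{tr}_*\langle(\operatorname{Jac}G)^{-1}\rangle=[\beta_K].$$

*Step 3: specializing.* The form $\beta|_v\perp\langle1\rangle$ is not alternating, so it has an orthogonal basis, also in characteristic 2. Lift this basis to $\mathcal O_{V,v}$ and apply Gram–Schmidt. After shrinking $V$, we get $\beta\perp\langle1\rangle\cong\langle u_0,\dots,u_r\rangle$ with $u_i\in A^\times$.

Regard $\langle u_i\rangle$ as $\deg_0(u_it)\in E(V)$. The element $\delta+1-\sum\langle u_i\rangle$ vanishes over $K$. By Lemma 4.1 it vanishes at $v$, which says that $\deg_pf=[\beta_f]$. ∎

**Corollary 4.3.** *For the triangular system $m$ of §1, we have $\tau_m=s_*$.*

*Proof.* For $g=m$ the matrix $(\Delta_{ij})$ is triangular. Its entry $\Delta_{ii}\in k[Y][X_i]$ is monic of degree $d_i-1$ in $X_i$. So $\Delta_m$ is a $k[Y]$-linear combination of the monomials $X^j$ with $j_i<d_i$, and the top monomial has coefficient $1$. Thus $(s\otimes1)\Delta_m=1$, and $\eta_m=s$.

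Given $u\in L^\times$, choose $\tilde u\in k[x]$ lifting it, and put $g=(\tilde um_1,m_2,\dots,m_n)$. In a normalized chart its lift is $(ut_1,t_2,\dots,t_n)$. By Proposition 3.1, Proposition 4.2 and (S3),
$$\tau_m\langle u\rangle=\deg_pg=s_*\langle u^{-1}\rangle=s_*\langle u\rangle .$$
Both maps are additive, and the classes $\langle u\rangle$ generate $GW(L)$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Choose an affine open $X=\operatorname{Spec}P$ on which $p$ is the only zero of $f$, and let $I=(m)$. Then $\widehat P=\widehat{\mathcal O}_p$ and $I^\ell\subset(f)$. The ring $\widehat{\mathcal O}_p$ has a coefficient field [Mat, Theorem 28.3]. So Proposition 3.1 applies to $f$ with $N=\ell$. It gives the assertions about the zero of $F$ and its local ring, and $\Phi_\theta[f]=\deg_0F$.

Apply the proposition also to $m$, with $N=1$. The lift of $m$ is linear with determinant $c_\theta$, so $\Phi_\theta[m]=\langle c_\theta\rangle$ by (4.1). Since $\langle c_\theta\rangle^2=1$, part 2 follows. Applying $c^*$ and Corollary 4.3 gives the formula in part 1.

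For part 3, fix a normalized chart. One inclusion is part 1. Conversely, let $G$ have a zero of length $\ell$ at the origin. The ring $k[x]$ surjects onto $\widehat{\mathcal O}_p/(m)^{\ell+1}$. So there is $f\in k[x]^n$ with $\theta(f)\equiv G\bmod(t)^{\ell+1}$.

Since $(t)^\ell\subset(G)$ in $L[[t]]$, we have $\theta(f)=MG$ with $M\equiv1\bmod(t)$. Hence $p$ is an isolated zero of $f$ of length $\ell$. Proposition 3.1 gives $[f]=[m]\cdot\deg_0G$, and so $\deg_pf=s_*\deg_0G$. ∎

We need one standard value. At a rational point $a$, put $t=x-a$. For nonzero constants $u_i$,
$$\deg_a(u_1t_1^{e_1},\dots,u_nt_n^{e_n})=\langle u_1\cdots u_n\rangle\,(e_1\cdots e_n)_\epsilon .\tag{5.1}$$
Indeed, in the lexicographically ordered monomial basis, the Scheja–Storch form is antidiagonal with entries $(u_1\cdots u_n)^{-1}$.

**Proof of Theorem B.** Write $[f]=[m]\cdot e$ with $e\in GW(L)$. By Theorem A, $e$ has rank $\ell$ and $\deg_pf=s_*e$.

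Restrict $\mathbb A^n_L\to\mathbb A^n_k$ to a neighbourhood of $\tilde p$ that contains no other point above $p$. It induces the identity on the residue field $L$, so (2.1) gives $[f_L]=[m_L]\cdot e$. The collapse map over $L$ is $GW(L)$-linear. Therefore
$$\deg_{\tilde p}f_L=(\deg_{\tilde p}m_L)\cdot e .$$

To compute $\deg_{\tilde p}m_L$, put $t_i=x_i-a_i$. Then
$$m_i(a_1,\dots,a_{i-1},a_i+t_i)=\psi_i(a_i^{q_i}+t_i^{q_i})=t_i^{q_i}v_i(t_i),\qquad v_i(0)=\psi_i'(a_i^{q_i})\neq0 .$$
Consider the homotopy
$$G_i=m_i(a_1+yt_1,\dots,a_{i-1}+yt_{i-1},\,a_i+t_i).$$
Where $\prod v_i(t_i)\ne0$, the equations $G_1=\dots=G_n=0$ successively force $t_1=0,\dots,t_n=0$, for every $y$. By both parts of Lemma 2.2, $m_L$ has the same class as $(v_i(0)t_i^{q_i})_i$. Now (5.1) gives
$$\deg_{\tilde p}f_L=q_\epsilon\langle\omega\rangle e.\tag{5.2}$$

Since $s_*$ is $GW(k)$-linear,
$$\operatorname{Tr}_{L/k}\deg_{\tilde p}f_L=s_*(q_\epsilon\langle\omega\rangle^2e)=q_\epsilon\deg_pf .$$
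For odd $q$ we have $q_\epsilon=1+\frac{q-1}2h$, and for even $q$ we have $q_\epsilon=\frac q2h$. The remaining assertions follow from the last two displays and the identity $h\alpha=(\operatorname{rank}\alpha)h$. ∎

Theorem A carries results about rational points over to all closed points. The following extends the bound of [BM, Corollary 1.2] from $n=1$ to all $n$.

**Corollary 5.1.** *The Witt class of $\deg_pf$ is represented by a form of rank at most $[L:k]\,\ell^{1-1/n}$.*

*Proof.* By Theorem A it suffices to represent the Witt class of $\beta_F$ on $Q=L[[t]]/(F)$ by a form of rank at most $\ell^{1-1/n}$. We use the argument of Eisenbud, Levine and Teissier [EL].

Choose an ideal $J\subset Q$ maximal subject to $J\subset J^\perp$. Then $J^\perp$ is an ideal, and $\beta_F$ is Witt equivalent to the induced form on $W=J^\perp/J$. Suppose $(t)^rW\ne0=(t)^{r+1}W$ with $r\ge1$. Then $(t)^rW$ is a nonzero totally isotropic submodule, contradicting the maximality of $J$. So $(t)W=0$.

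Extend scalars to $\bar L$, and let $z$ be a general linear form in $t$. Then
$$\dim W\le\dim J^\perp/zJ^\perp=\dim\ker(z|J^\perp)\le\dim\ker(z|Q)=\dim Q/zQ .$$
For $n=1$ the right side is $1$. For $n\geq2$ it is at most the multiplicity of $(F)$ in the regular ring $\bar L[[t]]/(z)$. This is the mixed multiplicity $e((F)^{[n-1]},(t))$. By the Teissier–Rees–Sharp inequality, it is at most $e((F))^{1-1/n}e((t))^{1/n}=\ell^{1-1/n}$. See [HS, §§17.4, 17.7] for these two facts. ∎

## 6. Proof of Theorem D

Following [IMSTW], $\deg^u_pf$ is the unstable degree of
$$\mathbb P^1\xrightarrow{c_p}\mathbb P^1/(\mathbb P^1-p)\xrightarrow{\bar f}\mathbb P^1/(\mathbb P^1-0)\xrightarrow{c_0^{-1}}\mathbb P^1 .$$

Let $R/U$ be a pointed rational function in lowest terms, with $R$ monic of degree $D$. By Cazanave's theorem [Ca, §3], the second component of $\deg^u(R/U)$ is the determinant of its Bézout matrix. This determinant is
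$$(-1)^{\binom D2}\operatorname{Res}(R,U),\qquad \operatorname{Res}(R,U)=\prod_{R(z)=0}U(z),\tag{6.1}$$
where roots are counted with multiplicity.

*The local formula.* The first component of $\deg_p^uf$ is given by Theorem A and (5.1).

For the second, choose $v\in k[x]$ of degree less than $r$ with $v(a)=u(a)^{-1}$, and put $g=m^\ell/v$. The function $g/f$ has value $1$ at $p$. So $(1-y)f+yg$ has zero set $p\times\mathbb A^1$ on a neighbourhood of that set. By Zariski excision it gives an unstable homotopy from $\bar f$ to $\bar g$.

The function $g$ is pointed, and $p$ is its only zero. Hence $\bar g\circ c_p=c_0\circ g$, and $\deg_p^uf=\deg^ug$. Now apply (6.1), using $\operatorname{Res}(m^\ell,v)=N_{L/k}(u(a))^{-\ell}$.

*The transfer.* In the basis $1,a,\dots,a^{r-1}$, the form $s_*\langle b\rangle$ has determinant $(-1)^{\binom r2}N_{L/k}(b)$. So $\tau^u$ is a well-defined homomorphism $GW^u(L)\to GW^u(k)$. The local formula over $L$ gives
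$$\deg_0^uF=\big(\langle u(a)\rangle\ell_\epsilon,\ (-1)^{\binom\ell2}u(a)^{-\ell}\big).$$
The equality $\deg_p^uf=\tau^u\deg_0^uF$ follows, because
$$\binom{r\ell}2-\ell\binom r2-r\binom\ell2=2\binom r2\binom\ell2$$
is even.

*The global formula.* The first component is the additivity of the stable degree. For the second, write $f=R/U$ with $R=\prod\pi_i^{\ell_i}$, and put $D_i=\ell_i\deg\pi_i$. The local formula gives
$$\delta_i=(-1)^{\binom{D_i}2}\operatorname{Res}(\pi_i,U)^{\ell_i}\prod_{j\ne i}\operatorname{Res}(\pi_i,\pi_j)^{-\ell_i\ell_j}.$$
Multiply over $i$, and use the identities
$$\operatorname{Res}(\pi_j,\pi_i)=(-1)^{\deg\pi_i\deg\pi_j}\operatorname{Res}(\pi_i,\pi_j),\qquad \binom{\sum D_i}2=\sum_i\binom{D_i}2+\sum_{i<j}D_iD_j .$$
Comparison with (6.1) gives the result. ∎

## 7. Examples

**Example 7.1 (the base-changed degree does not determine the degree).** Let $k=\mathbb F_2(b)$ and $m=x^2-b$. Theorem A gives $\deg_pm=h$ and $\deg_p(xm)=\langle1,b\rangle$. These have different determinants. Both maps have local degree $h$ after base change to $L$.

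**Example 7.2 (a residue field with no primitive element).** Let $k=\mathbb F_2(b_1,b_2)$ and $m_i=x_i^2-b_i$. Then $L=\mathbb F_2(a_1,a_2)$ with $a_i^2=b_i$. A normalized chart is
$$x_i\mapsto a_i,\qquad b_i\mapsto a_i^2+t_i .$$
It sends the coordinates to constants, and sends the constants $b_i$ to nonconstant functions.

Take $f=(m_1m_2,\ x_1x_2m_1^2+m_2^2)$. Its lift is $F=(t_1t_2,\ a_1a_2t_1^2+t_2^2)$, and $\deg_0F=h+\langle1\rangle+\langle a_1a_2\rangle$. Hence
$$\deg_pf=6h+\langle1,b_1,b_2,b_1b_2\rangle .$$
The last summand is anisotropic, since its entries are linearly independent over $k^2$. By contrast, $\deg_{\tilde p}f_L=8h$. This example lies outside the hypotheses of all the earlier results listed in §1.

**Example 7.3 (evaluating coefficients does not give a lift).** For $n=1$ one may lift $um^\ell$ by evaluating $u$ at $p$. The analogous recipe for $n\ge2$ is to write $f=\sum_j u_j(x)m^j$ with $\deg_{x_i}u_j<d_i$, and to take $\sum_j u_j(a)t^j$. This fails.

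At the point of Example 7.2, let $g=m_1+x_1m_2$ and $f=(g,\ x_1g+m_2^3)$, so that $\ell=3$. The recipe yields
$$(t_1+a_1t_2,\ \ a_1t_1+a_1^2t_2+t_1t_2+t_2^3),$$
which has a zero of length $2$. Its degree therefore has the wrong rank.
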